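\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\T{{\mathbf T}}
\def\Z{{\mathbf Z}}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\Dt{{\Delta t}}
\def\Dx{{\Delta x}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Time splitting beyond wave breaking]{On time-splitting methods for the semi-classical cubic Schr\"odinger equation beyond wave breaking}
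\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study split-step Fourier methods for the one-dimensional defocusing cubic Schr\"odinger equation in the semi-classical limit, on arbitrary bounded time intervals, hence after the formation of dispersive shocks. For a splitting of order $p$ with an exponential filter, we show that the position and current densities are computed correctly, in a weak norm and at an algebraic rate, with $\Dx\approx\eps^{1+\kappa}$ and $\Dt\approx\eps^{1+1/p+\kappa}$, for any small $\kappa>0$. For methods of high order, this is the meshing proposed by Bao, Jin and Markowich, up to an arbitrarily small power of $\eps$. The proof rests on a stability property of the equation: errors of total size $\delta$ in $L^2$, committed at arbitrary times in $[0,T]$, change the densities by at most $C(1+T)(\eps+\delta)^\theta$, where $C$ depends only on the energy and $\theta>0$ is universal.
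\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the equation
\begin{equation}\label{eq:nls}
i\eps\d_tu^\eps+\frac{\eps^2}{2}\d_x^2u^\eps=|u^\eps|^2u^\eps,\qquad x\in\T=\R/\Z,
\end{equation}
where $\eps\in(0,1]$ is small. It is globally well-posed in $H^s(\T)$ for every integer $s\ge1$. We write $S^t_\eps$ for its flow, which preserves the energy
\[
\E(u)=\|\eps\d_xu\|_{L^2}^2+\|u\|_{L^4}^4.
\]
The quantities that one wants to compute are the position and current densities
\[
\rho[u]=|u|^2,\qquad J[u]=\eps\IM(\bar u\,\d_xu).
\]
Our initial data may oscillate at scale $\eps$ in an arbitrary way.

\begin{hyp}\label{hyp:data}
The data $u^\eps_{\rm in}$ are smooth, and for every $j\ge0$,
\[
\sup_{0<\eps\le1}\|(\eps\d_x)^ju^\eps_{\rm in}\|_{L^\infty}<\infty.
\]
\end{hyp}

The main example is a WKB state $a_0e^{i\phi_0/\eps}$, with $a_0\in C^\infty(\T;\C)$ and $\phi_0\in C^\infty(\T;\R)$. Zeroes of $a_0$ are allowed, and so are finite sums of such states. For a single WKB state, Grenier \cite{Gr} proved that the densities converge for small time to the solution of the Euler system
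\begin{equation}\label{eq:euler}
\d_t\rho+\d_xJ=0,\qquad\d_tJ+\d_x\Big(\frac{J^2}{\rho}+\frac{\rho^2}{2}\Big)=0.
\end{equation}
In general this solution breaks in finite time. Afterwards the densities themselves oscillate at scale $\eps$, and \eqref{eq:euler} no longer describes them. We ask whether the usual numerical methods still compute them correctly, and at what cost.

\subsection{The split-step Fourier method}\label{sec:split}

Let
\[
X^t_\eps=e^{i\eps t\d_x^2/2},\qquad Y^t_\eps v=v\,e^{-it|v|^2/\eps}.
\]
Fix real numbers $a_1,b_1,\dots,a_k,b_k$ which define a splitting of order $p\ge1$. This means that
\begin{equation}\label{eq:order}
e^{b_k\tau\mathsf B}e^{a_k\tau\mathsf A}\cdots e^{b_1\tau\mathsf B}e^{a_1\tau\mathsf A}=e^{\tau(\mathsf A+\mathsf B)}+\O(\tau^{p+1})
\end{equation}
as formal series in two non-commuting variables. The Lie-Trotter and Strang splittings have orders $1$ and $2$, and there are splittings of arbitrarily high order \cite{Yo,HLW}. Let $\Pi$ be the trigonometric interpolation on the uniform grid of mesh $\Dx$, where $1/\Dx$ is an odd integer. One step of the method is
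\begin{equation}\label{eq:Z}
Z_\eps^\Dt=\Pi Y_\eps^{b_k\Dt}X_\eps^{a_k\Dt}\cdots\Pi Y_\eps^{b_1\Dt}X_\eps^{a_1\Dt}.
\end{equation}
Split-step methods may be unstable at high frequencies \cite{WH}, and exponential filters are a common device in spectral computations (see e.g. \cite{HL}). We use the Fourier multiplier
\[
\F_\eps=\exp\big(-\eps^5(-\eps^2\d_x^2)^r\big),
\]
where $r$ is a large integer. Its cut-off is at the wave number $\eps^{-1-5/(2r)}$, above the physical scale $1/\eps$. The numerical solution is
\begin{equation}\label{eq:scheme}
u_0^\eps=\F_\eps\Pi u_{\rm in}^\eps,\qquad u^\eps_{n+1}=\F_\eps Z_\eps^\Dt u_n^\eps.
\end{equation}

\subsection{Before and after wave breaking}\label{sec:known}

For the linear equation with a smooth potential, splitting methods capture the densities with a time step independent of $\eps$ \cite{BJM1,GJP}. For defocusing nonlinearities, the experiments of Bao, Jin and Markowich \cite{BJM2} led to the meshing
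\begin{equation}\label{eq:BJM}
\Dt=\O(\eps),\qquad\Dx=\O(\eps).
\end{equation}
The local error was studied by Descombes and Thalhammer \cite{DT}. Carles \cite{Ca} obtained a global error estimate for nonlinearities of Poisson type, with $\Dt$ independent of $\eps$. Carles and Gallo \cite{CG} extended it to local nonlinearities, for analytic data. Both proofs propagate a smooth phase and a smooth amplitude, so they stop before the fluid solution breaks. After that time, the only general tool seems to be Gronwall's lemma. It multiplies the local errors by $e^{CT/\eps}$ at best, and so it calls for an exponentially small time step.

The obstacle pointed out in \cite{Ca} is the lack of estimates on the exact solution after breaking. Equation \eqref{eq:nls} is integrable \cite{ZS}, and Jin, Levermore and McLaughlin \cite{JLM} found the weak limit of the densities for all time, for certain reflectionless data, by the method of Lax and Levermore \cite{LL}. For recent results on other integrable models, see \cite{Ge,AN}. These results concern exact solutions. A numerical scheme is not integrable, and it changes the spectral data at each of its many steps. What is needed is therefore a stability estimate under errors which have no structure. We prove such an estimate directly, without identifying any limit.

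\subsection{Main results}\label{sec:main}

Since the densities oscillate, we compare their integrals over intervals $I\subset[0,1]$:
\[
D_\eps(u,v)=\sup_I\Big|\int_I(\rho[u]-\rho[v])dx\Big|+\sup_I\Big|\int_I(J[u]-J[v])dx\Big|.
\]
This controls their integrals against any function of bounded variation. Throughout the paper $\theta=1/252$; we have not tried to optimize this number.

\begin{theorem}\label{theo:main}
Consider a splitting of order $p$. Let $\kappa\in(0,1)$ and $r\ge5(2p+3)^2/\kappa$, and let the data satisfy Assumption~\ref{hyp:data}. For every $T>0$ there are $\eps_0,C>0$ with the following property. If $\eps\le\eps_0$,
\begin{equation}\label{eq:mesh}
\eps^3\le\Dt\le\eps^{1+1/p+\kappa}\quad\text{and}\quad\Dx\le\eps^{1+\kappa},
\end{equation}
then the solution of \eqref{eq:scheme} satisfies, whenever $t_n=n\Dt\le T$,
\[
D_\eps\big(u_n^\eps,S_\eps^{t_n}u_{\rm in}^\eps\big)\le C\Big(\eps+\frac{(\Dt)^p}{\eps^{p+1+\kappa/2}}\Big)^\theta\le2C\eps^{\kappa\theta/2}.
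\]
\end{theorem}

The time $T$ is unrelated to the lifespan of \eqref{eq:euler}, and nothing is assumed on the number or the type of the singularities. The lower bound on $\Dt$ only limits the number of times the filter is applied.

Theorem~\ref{theo:main} follows from a property of \eqref{eq:nls} itself. We call \emph{broken solution} a right-continuous map $v:[0,T]\to H^1(\T)$ which follows the flow $S_\eps^t$ except at finitely many times $\tau_j>0$, where it may jump.

\begin{theorem}[Uniform stability of the densities]\label{theo:stab}
For every $E>0$ there is $C(E)$ such that the following holds for all $\eps\in(0,1]$ and $T>0$. Let $u$ be a solution and $v$ a broken solution of \eqref{eq:nls} on $[0,T]$, with $\E(u(t))\le E$ and $\E(v(t))\le E$ for all $t$. Set
\[
\delta=\|u(0)-v(0)\|_{L^2}+\sum_j\|v(\tau_j)-v(\tau_j^-)\|_{L^2}.
\]
Then
\begin{equation}\label{eq:stab}
\sup_{0\le t\le T}D_\eps(u(t),v(t))\le C(E)(1+T)(\eps+\delta)^\theta.
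\end{equation}
\end{theorem}

The constant does not depend on the number of jumps. Thus \emph{any} numerical method with bounded energy computes the densities correctly as $\eps\to0$, provided that the sum of its local errors in $L^2$, evaluated along the numerical solution, tends to zero. The estimate plays for dispersive shocks the role that Kuznetsov's estimate \cite{Ku} plays for the shocks of scalar conservation laws. It also applies to perturbations of the equation which destroy integrability.

\begin{corollary}\label{cor:force}
Let $u$ be as above, and let $v\in C([0,T];H^1)$ satisfy $\E(v(t))\le E$ and
\[
i\eps\d_tv+\frac{\eps^2}{2}\d_x^2v=|v|^2v+\eps g,\qquad g\in L^1(0,T;L^2).
\]
Then \eqref{eq:stab} holds with $\delta=\|u(0)-v(0)\|_{L^2}+\|g\|_{L^1(0,T;L^2)}$.
\end{corollary}

The scaling of the source term cannot be improved: with $u(0)=v(0)=1$ and $g=-iv$, we have $\rho[u]=1$ and $\rho[v]=e^{-2t}$.

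\begin{remark}
As $p$ increases, \eqref{eq:mesh} approaches \eqref{eq:BJM} up to any power of $\eps$. We do not reach \eqref{eq:BJM} for a fixed method: for the Strang splitting our condition is $\Dt\le\eps^{3/2+\kappa}$, and we do not know whether it is sharp. For the scheme without filter we obtain only an \emph{a posteriori} result (Remark~\ref{rem:nofilter}). Finally, the proof uses the Lax pair, so it is specific to the one-dimensional defocusing cubic equation.
\end{remark}

\subsection{Outline of the proof}

Equation \eqref{eq:nls} has a positive conserved density $A$ for each spectral parameter $z=\xi+i\eta$, $\eta>0$. The key observation is a consequence of the Schwarz-Pick lemma: the conserved density $\d_\eta A$ is nonnegative too, and for small $\eta$ the two densities move with almost the same velocity. If $F$ is a suitable primitive of $A$, the monotone plane curve $x\mapsto(F,\d_\eta F)$ is therefore almost independent of time. An error of size $\delta$ moves this curve by $\delta$ times a power of $1/\eta$, and such displacements add up without being amplified. Last, $F$ is almost harmonic in $z$, and Green's formula shows that two functions with nearby curves have nearby densities.

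Several ideas come from earlier work. A time-independent relation between the integrated densities of particles and of states is the content of the formal solution of generalized hydrodynamics by Doyon, Spohn and Yoshimura \cite{DSY}. Our Dirichlet integral is the counterpart of the quadratic form in \cite{LL,JLM}. Local conservation laws with a non-real spectral parameter are used systematically in \cite{KV,HKV}. Identities between the Weyl function, the Lyapunov exponent and its $\eta$-derivative are the basis of Kotani theory \cite{Ko}.

\smallbreak
\noindent{\bf Notations.} We write $z=\xi+i\eta$ with $\eta>0$. \emph{A prime always denotes $\d_\eta$.} Integrals with no domain are taken over $\T$ in $x$. We set $\d_\eps=\eps\d_x$, and we drop the superscript $\eps$. The notation $a\lesssim b$ means $a\le Cb$. In Sections~\ref{sec:tech} and \ref{sec:stab}, $C$ depends only on $E$. Later it may depend on the other fixed parameters, but never on $\eps$, $\Dt$, $\Dx$ or $n$.

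\section{Two conservation laws with almost the same velocity}\label{sec:laws}

All the functions $u$ in this section and the next are smooth and periodic.

\subsection{The Weyl function}

Consider the Riccati equation
\begin{equation}\label{eq:ric}
\eps\d_xm=izm+u-\bar um^2.
\end{equation}
It implies
\begin{equation}\label{eq:mod}
\eps\d_x|m|^2=-2\eta|m|^2+2(1-|m|^2)\RE(\bar um),
\end{equation}
and the right hand side is negative when $|m|=1$. The holomorphic map $m(0)\mapsto m(1)$ thus sends the closed unit disc into the open one. It has a unique fixed point there, at which its derivative has modulus less than one. Hence \eqref{eq:ric} has a unique periodic solution $m=m[u](x,z)$ with $|m|<1$. By the implicit function theorem, $m$ is holomorphic in $z$, and smooth with respect to any parameter on which $u$ depends smoothly. Set
\[
q=\bar um,\quad\ell=-\log(1-|m|^2),\quad A=\eta\,\frac{1+|m|^2}{1-|m|^2},\quad B=\frac{2\eta m}{1-|m|^2}.
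\]
Then $A=\eta(2e^\ell-1)\ge\eta e^\ell\ge\eta$ and $A^2-|B|^2=\eta^2$. From \eqref{eq:mod} and \eqref{eq:ric} we get
\begin{align}
A&=\eta+2\RE q-\eps\d_x\ell,\label{eq:A}\\
\eps\d_xA&=2\RE(\bar uB)-|B|^2,\label{eq:Ax}\\
|u|^2+izq&=q^2-\eps m\,\d_x\bar u+\eps\d_xq.\label{eq:q}
\end{align}

\subsection{Evolution in time}

Let $u$ be a solution, or a broken solution. Define
\[
w(t,x,z)=-\frac{iz}{2}x+\frac{iz^2}{4}t+\widehat w(t,x,z),\qquad x\in\R,
\]
where
\begin{equation}\label{eq:w}
\d_x\widehat w=q,\qquad\int_0^1\widehat w(t,x,z)dx=\int_0^t\!\!\int\Big(\frac i2q^2-i\eps m\,\d_x\bar u\Big)dx\,d\tau.
\end{equation}
The function $w$ is holomorphic in $z$. We also set
\begin{equation}\label{eq:F}
F=2\RE w-\eps\ell.
\end{equation}

\begin{lemma}\label{lem:cons}
We have $\d_xF=A$. Between two jumps, $\d_tF=-\xi A+\IM(\bar uB)$.
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:A}. Introduce the Lax pair
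\[
U=\begin{pmatrix}iz/2&u\\ \bar u&-iz/2\end{pmatrix},\qquad
V=-\frac z2U+\frac i2\begin{pmatrix}-|u|^2&\eps\d_xu\\-\eps\d_x\bar u&|u|^2\end{pmatrix}.
\]
Equation \eqref{eq:nls} is equivalent to $\eps\d_tU-\eps\d_xV+[U,V]=0$. On a time interval without jumps, containing $t_0$, we can therefore solve
\[
\eps\d_x\Psi=U\Psi,\quad\eps\d_t\Psi=V\Psi,\quad\Psi(t_0,0)=(m(t_0,0),1)^T.
\]
Write $\Psi=(\psi_1,\psi_2)^T$ and $\beta=|\psi_2|^2-|\psi_1|^2$. A direct computation gives
\begin{equation}\label{eq:beta}
\eps\d_x\beta=\eta|\Psi|^2,\qquad\eps\d_t\beta=-\xi\eta|\Psi|^2+2\eta\IM(\bar u\psi_1\bar\psi_2).
\end{equation}
The ratio $\psi_1/\psi_2$ solves \eqref{eq:ric}, so $\Psi(t_0,1)=\mu\Psi(t_0,0)$ for some $\mu\in\C$. We have $|\mu|>1$, because $\beta(t_0,\cdot)$ is positive and increasing. By uniqueness, $\Psi(t,x+1)=\mu\Psi(t,x)$ for all $(t,x)$. Hence $\beta(t,\cdot)$ increases from the value $0$ at $-\infty$. It is thus positive, and $\psi_1/\psi_2=m$ at every time.

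Using \eqref{eq:q}, we now find
\[
\eps\d_x\log\psi_2=-\frac{iz}2+q,\qquad
\eps\d_t\log\psi_2=\frac{iz^2}4+\frac i2q^2-i\eps m\,\d_x\bar u+\frac{i\eps}2\d_xq.
\]
So $w-\eps\log\psi_2$ is independent of $(t,x)$, and so is $F-\eps\log\beta$. The lemma follows from \eqref{eq:beta}.
\end{proof}

\subsection{The key inequality}

\begin{proposition}\label{prop:key}
At every point, we have $|\nabla_z\ell|\le1/\eta$ and
\begin{equation}\label{eq:key}
0\le A'\le\frac{2A}{\eta},\qquad|AB'-A'B|^2\le2\eta AA'.
\end{equation}
Consequently, between two jumps,
\begin{equation}\label{eq:jac}
\big|\d_xF\,\d_tF'-\d_tF\,\d_xF'\big|\le|u|\sqrt{2\eta AA'}.
\end{equation}
\end{proposition}

\begin{proof}
For fixed $x$, the function $m$ maps the upper half-plane holomorphically into the unit disc. The Schwarz-Pick lemma gives
\begin{equation}\label{eq:SP}
\frac{2\eta|\d_zm|}{1-|m|^2}\le1.
\end{equation}
This yields $|\nabla_z\ell|\le|m|/\eta$, and then $|A'-A/\eta|=2\eta e^\ell|\ell'|\le2|m|e^\ell\le A/\eta$. This is the first part of \eqref{eq:key}.

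Equip $\R\times\C$ with the Lorentz form $\langle(a_1,b_1),(a_2,b_2)\rangle=a_1a_2-\RE(\bar b_1b_2)$. The vector $\Sigma=(A,B)/\eta$ is the image of $m$ under the standard isometry from the Poincar\'e disc to the hyperboloid. Thus
\[
\langle\Sigma,\Sigma\rangle=1,\quad\langle\Sigma,\Sigma'\rangle=0,\quad\langle\Sigma',\Sigma'\rangle=-\frac{4|\d_zm|^2}{(1-|m|^2)^2}\ge-\frac1{\eta^2}.
\]
Since $(A',B')=\Sigma+\eta\Sigma'$, we infer
\[
(A')^2-|B'|^2\ge0,\qquad AA'-\RE(\bar BB')=\eta.
\]
Together with $|B|\le A$, this gives
\begin{align*}
|AB'-A'B|^2&=A^2|B'|^2+(A')^2|B|^2-2AA'\RE(\bar BB')\\
&\le2AA'\big(AA'-\RE(\bar BB')\big)=2\eta AA'.
\end{align*}
By Lemma~\ref{lem:cons}, the Jacobian in \eqref{eq:jac} equals $\IM\big(\bar u(AB'-A'B)\big)$.
\end{proof}

\section{Technical background}\label{sec:tech}

Time plays no role in this section. We assume $\E(u)\le E$, so that $\|u\|_{L^2}\le\|u\|_{L^4}\lesssim1$.

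\begin{lemma}\label{lem:bounds}
For all $z$ in the upper half-plane and all $R\ge1$,
\begin{align}
\|m\|_{L^2}&\lesssim\min\big(1,(\eta|z|)^{-1/2}\big),\label{eq:m}\\
\int_{-R}^R\|A'\|_{L^1}\,d\xi&\lesssim R.\label{eq:dos}
\end{align}
If $\eta\le2$, then $\|A\|_{L^4}\lesssim1$ and $0\le\ell\le\log(C/(\eps\eta))$.
\end{lemma}

\begin{proof}
Let $Q(z)=\int q$. It is holomorphic, and $|Q|\le\|u\|_{L^1}\lesssim1$. Integrating \eqref{eq:A} gives
\begin{equation}\label{eq:Q}
\int A=\eta+2\RE Q,\qquad\RE Q=\eta\int\frac{|m|^2}{1-|m|^2}.
\end{equation}
Integrating \eqref{eq:q} gives $|zQ|\lesssim1$, and \eqref{eq:m} follows. By the Cauchy-Riemann equations, $\int A'=1-2\d_\xi\IM Q$. Since $A'\ge0$, this proves \eqref{eq:dos}.

Multiply \eqref{eq:Ax} by $|B|^2=A^2-\eta^2$ and integrate. We get $\int|B|^4\le2\int|u||B|^3$, hence $\|A\|_{L^4}\le\eta+2\|u\|_{L^4}$. Finally, \eqref{eq:Ax} implies $\eps\d_xA\le|u|^2$, so $\eta e^\ell\le A\le\|A\|_{L^1}+\|u\|_{L^2}^2/\eps$.
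\end{proof}

The next lemma measures the effect of a jump. Its constants do not depend on $\eps$.

\begin{lemma}\label{lem:lip}
Let $\E(u)\le E$, $\E(v)\le E$ and $\eta\le1$. Then
\begin{align*}
\|A[u]-A[v]\|_{L^1}+\eta\|\ell[u]-\ell[v]\|_{L^1}&\lesssim\eta^{-1}\|u-v\|_{L^2},\\
\|A'[u]-A'[v]\|_{L^1}+\eta\|\ell'[u]-\ell'[v]\|_{L^1}&\lesssim\eta^{-2}\|u-v\|_{L^2}.
\end{align*}
\end{lemma}

\begin{proof}
By convexity, the energy is at most $E$ on the segment from $u$ to $v$. Let a dot denote the derivative along this segment. From \eqref{eq:ric},
\[
\eps\d_x\dot m=(iz-2q)\dot m+\dot u-m^2\overline{\dot u}.
\]
In view of \eqref{eq:A}, this implies, almost everywhere,
\[
\eps\d_x\big(e^\ell|\dot m|\big)\le-Ae^\ell|\dot m|+\frac A\eta|\dot u|.
\]
Set $\gamma=e^{2\ell}|\dot m|$. Integrating over $\T$ and using $A\ge\eta e^\ell$, we get, for $\eta\le2$,
\begin{equation}\label{eq:gamma}
\int\gamma\le\eta^{-2}\int A|\dot u|\lesssim\eta^{-2}\|u-v\|_{L^2}.
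\end{equation}
Now $\dot\ell=2e^\ell\RE(\bar m\dot m)$ and $\dot A=2\eta e^\ell\dot\ell$. So $|\dot A|+\eta|\dot\ell|\lesssim\eta\gamma$, which gives the first estimate.

Differentiating these two formulas in $\eta$ and using \eqref{eq:SP}, we obtain
\[
|\dot A'|+\eta|\dot\ell'|\lesssim\gamma+\eta e^{2\ell}|\d_z\dot m|.
\]
The function $\dot m$ is holomorphic in $z$, and $|\ell(\zeta)-\ell(z)|\le1$ on the circle $|\zeta-z|=\eta/2$. By Cauchy's formula, the last term is bounded by a constant times the mean of $\gamma$ over this circle. The second estimate then follows from \eqref{eq:gamma}.
\end{proof}

The densities are read from $q$ on the imaginary axis.

\begin{lemma}\label{lem:obs}
Let $z=i\lambda$ with $1\le\lambda\le\eps^{-1/4}$. For every interval $I\subset[0,1]$,
\[
\Big|\int_I(\rho[u]-\lambda q)\Big|+\Big|\int_I(J[u]+\lambda^2\IM q)\Big|\lesssim\frac1\lambda.
\]
\end{lemma}

\begin{proof}
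Let $N=\|u-\lambda m\|_{L^2}^2+\lambda^2\|m\|_{L^4}^4$. Expanding the square and using \eqref{eq:Q}, we find $N\le\|u\|_{L^2}^2-\lambda\RE Q$. Since $\RE\int u\,\d_x\bar u=0$, \eqref{eq:q} gives
\[
\|u\|_{L^2}^2-\lambda\RE Q=\RE\int q^2+\frac1\lambda\RE\int(u-\lambda m)\,\eps\d_x\bar u\le\frac{\sqrt{EN}}{\lambda}.
\]
Thus $N\le E/\lambda^2$. In particular, $\|u-\lambda m\|_{L^2}\lesssim1/\lambda$ and $\|q\|_{L^2}\le\|u\|_{L^4}\|m\|_{L^4}\lesssim1/\lambda$. Now $\rho[u]-\lambda q=\bar u(u-\lambda m)$, and the imaginary part of \eqref{eq:q} reads
\[
-J[u]-\lambda^2\IM q=\lambda\IM q^2+\IM\big((u-\lambda m)\,\eps\d_x\bar u\big)+\eps\lambda\,\d_x\IM q.
\]
The integral of the last term over $I$ is at most $2\eps\lambda\|u\|_{L^\infty}\lesssim\lambda\sqrt\eps\le1/\lambda$. All the other terms are $\O(1/\lambda)$ in $L^1$.
\end{proof}

\section{Proof of Theorem~\ref{theo:stab}}\label{sec:stab}

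We may assume $T\ge1$, by continuing $u$ and $v$ with the flow. Since the flow is continuous on $H^1$ for fixed $\eps$, we may also assume that $u$ and the finitely many pieces of $v$ are smooth. We set $v(0^-)=u(0)$, so the initial error counts as one more jump. Choose
\begin{equation}\label{eq:param}
\eta_0=(\eps+\delta)^{1/3},\qquad R=\eta_0^{-1/12},\qquad L=T\eta_0^{-1/3}.
\end{equation}
As $D_\eps(u,v)\lesssim1$, it suffices to treat the case where $\eta_0$ is smaller than a constant depending on $E$. We write $F_u,F_v,w_u,w_v$ for the functions of Section~\ref{sec:laws}.

\subsection{An almost invariant curve}

In this subsection, $z=\xi+i\eta_0$ and $|\xi|\le R$. Let $F$ stand for $F_u$ or $F_v$. Since $\d_xF=A\ge\eta_0$, the map $F(t,\cdot)$ is a diffeomorphism of $\R$. We can thus define $\Phi=\Phi_u$ or $\Phi_v$ by
\[
F'(t,x)=\Phi\big(t,F(t,x)\big).
\]
By \eqref{eq:key},
\begin{equation}\label{eq:mono}
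0\le\d_y\Phi(t,y)\le2/\eta_0.
\end{equation}
Note that $\Phi_v(0^-,\cdot)=\Phi_u(0,\cdot)$.

\begin{lemma}\label{lem:area}
There are intervals $\mathcal I(\xi)$ which contain $F_u(t,x)$ and $F_v(t,x)$ for all $(t,x)\in[0,T]\times[0,1]$, and such that for all $t\in[0,T]$,
\[
\int_{-R}^R\int_{\mathcal I(\xi)}|\Phi_u(t,y)-\Phi_v(t,y)|\,dy\,d\xi\lesssim\frac{T^2}{R}.
\]
\end{lemma}

\begin{proof}
We compare $\Phi_v(t)$ with $\Phi_u(0)$. The same argument, with no jumps, applies to $\Phi_u(t)$.

\emph{Localization.} Let $P(t)=\int A[v(t)]$ and $P_0=\int A[u(0)]$. Then $F(t,x+1)=F(t,x)+P(t)$ and $\eta_0\le P_0\lesssim1$. By Lemma~\ref{lem:cons}, $P$ is constant between the jumps. By Lemma~\ref{lem:lip}, its jumps add up to $\O(\delta/\eta_0)=\O(\eta_0^2)$. Hence $P_0/2\le P(t)\le2P_0$.

Let $\bar F(t)=\int_0^1F(t,x)dx$. Since $\eps\le\eta_0^3$, Lemma~\ref{lem:bounds} yields
\begin{equation}\label{eq:epsl}
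0\le\eps\ell\lesssim\eps^{2/3}\le\eta_0^2,
\end{equation}
so $|\bar F(0^-)|\lesssim\eta_0$. Between the jumps, H\"older's inequality gives
\[
\Big|\frac{d\bar F}{dt}\Big|\le RP+\|v\|_{L^4}\|A\|_{L^1}^{2/3}\|A\|_{L^4}^{1/3}\lesssim RP_0+P_0^{2/3}\lesssim\eta_0^{-1/3}P_0.
\]
By \eqref{eq:w}, the mean of $w$ over $[0,1]$ does not jump. So the jumps of $\bar F$ and $\bar F'$ are those of $-\eps\int\ell$ and $-\eps\int\ell'$. The jumps of $\bar F$ thus add up to $\O(\eps\delta/\eta_0^2)=\O(\eta_0)$. Altogether, $|F|\le C_1LP_0$ on $[0,T]\times[0,1]$, with $C_1=C_1(E)$. We take
\[
\mathcal I(\xi)=[-C_1LP_0,C_1LP_0].
\]
At every time, $F(t,x)\in\mathcal I(\xi)$ implies $|x|\lesssim L$.

\emph{Between the jumps.} We have
\[
(\d_t\Phi)(t,F)\,\d_xF=\d_xF\,\d_tF'-\d_tF\,\d_xF',
\]
and the right hand side is periodic in $x$. The change of variable $y=F(t,x)$ and \eqref{eq:jac} give
\[
\int_{\mathcal I(\xi)}|\d_t\Phi|\,dy\lesssim L\sqrt{\eta_0}\,\|v\|_{L^4}\|A\|_{L^2}^{1/2}\|A'\|_{L^1}^{1/2}\lesssim L\sqrt{\eta_0}\,\|A'\|_{L^1}^{1/2}.
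\]
By \eqref{eq:dos} and the Cauchy-Schwarz inequality, the integral of this quantity over $[0,T]\times[-R,R]$ is $\O(TLR\sqrt{\eta_0})=\O(T^2R\eta_0^{1/6})$.

\emph{At a jump.} Suppose that $v$ jumps by $\delta_j$ in $L^2$. By Lemma~\ref{lem:lip}, on the region $|x|\lesssim L$ the function $F$ jumps by $\O(L\delta_j/\eta_0)$, and $F'$ jumps by $\O(L\delta_j/\eta_0^2)$. In view of \eqref{eq:mono}, $\Phi$ jumps by $\O(L\delta_j/\eta_0^2)$, uniformly on $\mathcal I(\xi)$. This interval has length $\O(L)$. The total contribution of the jumps is therefore $\O(RL^2\delta/\eta_0^2)=\O(T^2R\eta_0^{1/3})$.

Since $R\eta_0^{1/6}=1/R$, the lemma follows.
\end{proof}

\subsection{From the curves to the densities}

Fix $(t,x)\in[0,T]\times[0,1]$. For $z=\xi+i\eta_0$ with $|\xi|\le R$, we claim that
\begin{equation}\label{eq:rect}
-(F_u-F_v)(F_u'-F_v')\le\int_{\mathcal I(\xi)}|\Phi_u(t,y)-\Phi_v(t,y)|\,dy.
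\end{equation}
There is nothing to prove unless the two factors have opposite signs, say $F_v<F_u$ and $F_u'<F_v'$. For $y\in[F_v,F_u]$, monotonicity then gives
\[
\Phi_u(t,y)\le F_u'<F_v'\le\Phi_v(t,y),
\]
and \eqref{eq:rect} follows by integration over $[F_v,F_u]$.

Now consider the function
\[
H(z)=2\RE(w_u-w_v)(t,x,z)=2\RE(\widehat w_u-\widehat w_v)(t,x,z),
\]
which is harmonic in the upper half-plane. The integrals $\int|q|$, $\int|q|^2$ and $\int|\eps m\,\d_xu|$ are all $\O(\|m\|_{L^2})$. So \eqref{eq:w} and \eqref{eq:m} give
\begin{equation}\label{eq:H}
|H(z)|\lesssim T\min\big(1,(\eta|z|)^{-1/2}\big)\le T(\eta|z|)^{-1/4}.
\end{equation}
In particular $|H|\lesssim T$, and $|H'|\lesssim T/\eta$ by harmonicity. On the line $\eta=\eta_0$, we have \eqref{eq:epsl} and $\eps|\ell'|\le\eta_0^2$. Hence, by \eqref{eq:F},
\[
HH'=(F_u-F_v)(F_u'-F_v')+\O(T\eta_0)\qquad\text{for }\eta=\eta_0.
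\]
Let $\chi$ be a smooth function on $\C$, with $0\le\chi\le1$, equal to $1$ for $|z|\le R/2$ and to $0$ for $|z|\ge R$, and such that $|\nabla\chi|\lesssim1/R$. Green's formula reads
\[
\iint_{\eta>\eta_0}|\nabla(\chi H)|^2=\iint_{\eta>\eta_0}H^2|\nabla\chi|^2-\int_\R(\chi^2HH')(\xi+i\eta_0)\,d\xi.
\]
The first term on the right is $\O(T^2/R)$, by \eqref{eq:H}. By \eqref{eq:rect} and Lemma~\ref{lem:area}, the second one is at most $C(T^2/R+TR\eta_0)$. We conclude that
\begin{equation}\label{eq:dir}
\iint_{\eta>\eta_0,\ |z|<R/2}|\d_z(w_u-w_v)(t,x,z)|^2\,d\xi\,d\eta\lesssim\frac{T^2}{R}.
\end{equation}

Let $I=[x_1,x_2]\subset[0,1]$, and set
\[
G(z)=\int_I\big(q[u(t)]-q[v(t)]\big)dx=\big[(w_u-w_v)(t,x,z)\big]_{x=x_1}^{x=x_2}.
\]
For $2\le\lambda\le R/4$, apply the mean value property to $\d_zG$ on the disc of center $i\lambda$ and radius $\lambda/2$. With \eqref{eq:dir}, it gives $|\d_zG(i\lambda)|\lesssim TR^{-1/2}/\lambda$. Moreover $|G(iR/4)|\lesssim1/R$, by \eqref{eq:m}. Integrating along the imaginary axis, we get
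\[
|G(i\lambda)|\lesssim TR^{-1/2}\log R,\qquad2\le\lambda\le R/4.
\]
We apply Lemma~\ref{lem:obs} with $\lambda=R^{1/7}=(\eps+\delta)^{-1/252}$:
\[
D_\eps(u(t),v(t))\lesssim T\lambda^2R^{-1/2}\log R+\frac1\lambda\lesssim TR^{-1/7}.
\]
This is \eqref{eq:stab}.\qed

\section{Higher order energies}\label{sec:high}

To estimate the local errors, we need bounds on many derivatives of the numerical solution. They will come from the polynomial conservation laws of \eqref{eq:nls}. The usual way of absorbing their nonlinear terms, by powers of the mass, is not uniform in $\eps$. We write these laws as sums of squares instead.

Define $m_1=u$ and $m_{j+1}=-\d_\eps m_j-\bar u\sum_{k+l=j}m_km_l$, where $k,l\ge1$. The formal series $\mathsf m=\sum_{j\ge1}m_ja^j$ solves \eqref{eq:ric} with $iz=-1/a$. The integrals $\int\bar um_j$ are the classical conserved quantities of \eqref{eq:nls}; see \cite{ZS} or \cite[Part~I, Chapter~I]{FT}. For $s\ge1$, let $m_{k,s}$ be the coefficient of $a^{s+1}$ in $\mathsf m^k$, and set
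\[
\H_s(u)=\sum_{k=1}^{s+1}\|m_{k,s}\|_{L^2}^2.
\]
For instance, $\H_1=\E$.

\begin{lemma}\label{lem:Hs}
The functional $\H_s$ is conserved by smooth solutions of \eqref{eq:nls}. Moreover, uniformly in $\eps$:\\
$1.$ We have $\|u\|_{L^{2s+2}}^{2s+2}+\|\d_\eps^su\|_{L^2}^2\lesssim\H_s(u)$.\\
$2.$ $\H_s$ is bounded and Lipschitz continuous on bounded sets, for the norm $\|u\|_{L^{2s+2}}+\|\d_\eps^su\|_{L^2}$.\\
$3.$ If $\H_s(u)\lesssim1$, then $\E(u)\lesssim1$ and $\|u\|_{L^\infty}\lesssim\eps^{-1/(s+2)}$.
\end{lemma}

\begin{proof}
Let $\mathsf m^*=\sum_j\bar m_jb^j$, where $b$ is a second formal variable. The Riccati equation gives
\[
\d_\eps(\mathsf{mm}^*)=-\Big(\frac1a+\frac1b\Big)\mathsf{mm}^*+(\bar u\mathsf m+u\mathsf m^*)(1-\mathsf{mm}^*).
\]
Divide by $1-\mathsf{mm}^*$. The left hand side becomes an $x$-derivative, so
\[
(a+b)\sum_{k\ge1}\int(\mathsf{mm}^*)^k=ab\int(\bar u\mathsf m+u\mathsf m^*).
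\]
The right hand side is conserved, and $\C[[a,b]]$ has no zero divisors. Hence $\sum_k\int(\mathsf{mm}^*)^k$ is conserved. Its coefficient of $(ab)^{s+1}$ is $\H_s$.

Give the weight $j+1$ to $\d_\eps^ju$ and to $\d_\eps^j\bar u$. Each $m_{k,s}$ is a sum of monomials of weight $s+1$, with coefficients independent of $\eps$. We have $m_{s+1,s}=u^{s+1}$, and $m_{1,s}-(-\d_\eps)^su$ contains only monomials of degree at least three. Recall the Gagliardo-Nirenberg inequalities on $\T$,
\begin{equation}\label{eq:GN}
\|\d_\eps^ju\|_{L^{(2s+2)/(j+1)}}\lesssim\|u\|_{L^{2s+2}}^{1-j/s}\|\d_\eps^su\|_{L^2}^{j/s},\qquad0\le j\le s,
\end{equation}
in which the powers of $\eps$ cancel. With H\"older's inequality, they give the second point. They also show that a monomial of weight $s+1$ containing $d$ derivatives in total is bounded in $L^2$ by
\[
C\big(\|u\|_{L^{2s+2}}^{s+1}\big)^{1-d/s}\|\d_\eps^su\|_{L^2}^{d/s}.
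\]
For the nonlinear monomials, $d<s$. Young's inequality yields
\[
\|\d_\eps^su\|_{L^2}\le2\|m_{1,s}\|_{L^2}+C\|m_{s+1,s}\|_{L^2},
\]
hence the first point. The third one follows from the first, and from
\[
\|u\|_{L^\infty}^{s+2}\le\int|u|^{s+2}+(s+2)\int|u|^{s+1}|\d_xu|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:filter}
Let $s=2r$ and $\H_s(v)\lesssim1$. Then
\[
\H_s(\F_\eps v)\le\H_s(v)+C\eps^4,\qquad\|\F_\eps v-v\|_{L^2}\lesssim\eps^5.
\]
\end{lemma}

\begin{proof}
The second estimate follows from $\|\F_\eps v-v\|_{L^2}\le\eps^5\|\d_\eps^{2r}v\|_{L^2}$. For the first one, let $v_\nu=\exp(-\nu(-\d_\eps^2)^r)v$, $0\le\nu\le\eps^5$, and let $\sigma=s+r$. The kernel of this multiplier is a periodized dilation of a fixed Schwartz function, so $\|v_\nu\|_{L^\infty}\lesssim\|v\|_{L^\infty}\lesssim\eps^{-1/(2r+2)}$.

The derivative $\frac d{d\nu}\H_s(v_\nu)$ equals $-2\|\d_\eps^\sigma v_\nu\|_{L^2}^2$ plus integrals of monomials of weight $2\sigma+2$ and degree at least four. Such a monomial contains $d\le2\sigma-2$ derivatives. After integrations by parts, none of its factors carries more than $\sigma$ of them. By \eqref{eq:GN}, with $\sigma$ in place of $s$, its integral is bounded by
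\[
C\big(\|v_\nu\|_{L^{2\sigma+2}}^{\sigma+1}\big)^{2-d/\sigma}\|\d_\eps^\sigma v_\nu\|_{L^2}^{d/\sigma}.
\]
Young's inequality gives
\[
\frac d{d\nu}\H_s(v_\nu)\le C\int|v_\nu|^{2\sigma+2}\le C\|v_\nu\|_{L^\infty}^{2r}\H_s(v_\nu)\le\frac C\eps\H_s(v_\nu),
\]
and we conclude by Gronwall's lemma on $[0,\eps^5]$.
\end{proof}

\section{Local error estimate}\label{sec:local}

We assume \eqref{eq:mesh}, and we set $h=\Dt/\eps$ and $h_0=\eps^{1/p}$, so $h\le h_0$. We use the norms
\[
\|v\|_s=\|v\|_{L^\infty}+\|\d_\eps^sv\|_{L^2}.
\]
By the Gagliardo-Nirenberg-Moser inequalities, $\|v_1v_2\|_s\lesssim\|v_1\|_s\|v_2\|_s$, and $\|v\|_j\lesssim\|v\|_s$ for $j\le s$.

\begin{proposition}\label{prop:local}
Let $s\ge p+1+1/\kappa$ and $j\ge0$ be integers. There are $c,C>0$ such that for every smooth $v$ and every $\Lambda\ge1$ with $\|v\|_{s+2p+2}\le\Lambda$ and $h\Lambda^2\le c$,
\[
\|Z_\eps^\Dt v-S_\eps^\Dt v\|_s\le C\big(h^{p+1}\Lambda^{2p+3}+\eps^{\kappa j}\|v\|_{s+j}\big).
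\]
\end{proposition}

\begin{proof}
Below, $\sigma\ge s$ is a fixed integer, and $|\tau|\lesssim h$.

\emph{The linear flow.} The symbol of $X_\eps^{\eps\tau}$ is $e^{-i\tau\zeta^2/2}$, where $\zeta\in2\pi\eps\Z$ is the symbol of $-i\d_\eps$. After a smooth truncation to $|\zeta|\le2h_0^{-1/2}$, its kernel is uniformly bounded in $L^1$. By the Cauchy-Schwarz inequality, the remaining frequencies contribute to the $L^\infty$ norm at most
\[
\Big(\sum_{|\zeta|\ge h_0^{-1/2}}|\zeta|^{-2\sigma}\Big)^{1/2}\|v\|_\sigma\lesssim\eps^{-1/2}h_0^{(2\sigma-1)/4}\|v\|_\sigma\le\|v\|_\sigma,
\]
since $\sigma\ge p+1$. Thus $\|X_\eps^{\eps\tau}v\|_\sigma\lesssim\|v\|_\sigma$.

\emph{The nonlinear flow.} Moser's composition estimate, applied to $\sqrt h\,v$, shows that $\|Y_\eps^{\eps\tau}v\|_\sigma\lesssim\|v\|_\sigma$ when $h\|v\|_{L^\infty}^2\lesssim1$. By the algebra property, $Y_\eps^{\eps\tau}$ is also uniformly Lipschitz continuous for $\|\cdot\|_s$ on balls of radius $\O(\Lambda)$.

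\emph{Time discretization.} Let $\widetilde Z^t_\eps$ be the operator \eqref{eq:Z} without $\Pi$. By the above bounds, all the stages of $\widetilde Z_\eps^{\eps\tau}v$ are $\O(\Lambda)$ for $\|\cdot\|_{s+2p+2}$. So is $S_\eps^{\eps\tau}v$, by Duhamel's formula, if $c$ is small. A derivative in $\tau$ either applies $\frac i2\d_\eps^2$, or brings a factor $\O(\Lambda^2)$. By induction on the stages and Leibniz's rule,
\[
\|\d_\tau^l\widetilde Z_\eps^{\eps\tau}v\|_{s+2(p+1-l)}+\|\d_\tau^lS_\eps^{\eps\tau}v\|_{s+2(p+1-l)}\lesssim\Lambda^{2l+1},\qquad0\le l\le p+1.
\]
The derivatives of order at most $p$ of these two functions agree at $\tau=0$. This is \eqref{eq:order}, read in reverse order and applied to the Lie derivatives along $v\mapsto\frac i2\d_\eps^2v$ and $v\mapsto-i|v|^2v$; see \cite[Section~III.5]{HLW}. Taylor's formula gives
\[
\|\widetilde Z_\eps^\Dt v-S_\eps^\Dt v\|_s\lesssim h^{p+1}\Lambda^{2p+3}.
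\]

\emph{Space discretization.} We use the standard estimate \cite[Section~5.1]{CHQZ}
\[
\|\d_x^l(\Pi f-f)\|_{L^2}\lesssim(\Dx)^{\sigma-l}\|\d_x^\sigma f\|_{L^2},\qquad0\le l\le\sigma.
\]
The cases $l=0,1$ give $\|\Pi f-f\|_{L^\infty}\lesssim\eps^{\kappa(\sigma-1/2)-1/2}\|f\|_\sigma$. Since $s\ge1+1/\kappa$, we obtain
\begin{equation}\label{eq:interp}
\|\Pi f-f\|_s\lesssim\eps^{\kappa j}\|f\|_{s+j}.
\end{equation}
In particular, $\Pi$ is bounded for $\|\cdot\|_s$. Now pass from $\widetilde Z_\eps^\Dt$ to $Z_\eps^\Dt$ by inserting the $k$ operators $\Pi$ one at a time, starting from the last stage. Each insertion produces an error \eqref{eq:interp}, where $f$ is a stage of $\widetilde Z_\eps^\Dt v$, so that $\|f\|_{s+j}\lesssim\|v\|_{s+j}$. The subsequent stages are Lipschitz continuous for $\|\cdot\|_s$ on balls of radius $\O(\Lambda)$. Hence $\|Z_\eps^\Dt v-\widetilde Z_\eps^\Dt v\|_s\lesssim\eps^{\kappa j}\|v\|_{s+j}$.
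\end{proof}

\section{End of the proof of Theorem~\ref{theo:main}}\label{sec:end}

\subsection{Uniform bounds for the numerical solution}

Let $s=2r$ and $K=\eps^{-5/(2r)}$. The assumption on $r$ ensures that $s\ge p+1+1/\kappa$ and
\begin{equation}\label{eq:K}
K^{(2p+3)^2}\le\eps^{-\kappa/2}.
\end{equation}
Write $u_n=\F_\eps v_n$, where $v_0=\Pi u_{\rm in}$ and $v_{n+1}=Z_\eps^\Dt u_n$. Set
\[
\omega=\eps+\frac{(\Dt)^p}{\eps^{p+1+\kappa/2}}\le2\eps^{\kappa/2}.
\]
By Assumption~\ref{hyp:data} and \eqref{eq:interp}, we have $\|v_0\|_s\lesssim1$ and $\|v_0-u_{\rm in}\|_s\lesssim\eps$. So $\H_s(v_0)\le M$, for some $M$ independent of $\eps$ and $\Dx$.

\begin{proposition}\label{prop:bound}
If $\eps$ is small enough, then for all $n$ such that $t_n\le T$,
\begin{align}
\H_s(v_n)&\le M+1,\label{eq:ind}\\
\|v_{n+1}-S_\eps^\Dt u_n\|_s&\lesssim\omega\Dt.\label{eq:defect}
\end{align}
\end{proposition}

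\begin{proof}
Suppose that \eqref{eq:ind} holds up to the index $n$. By Lemma~\ref{lem:Hs}, $\|v_n\|_s\lesssim\eps^{-1/(s+2)}\le K$. The filter is bounded on $L^\infty$, and its symbol is $\exp(-(\zeta/K)^{2r})$. Therefore
\[
\|u_n\|_{s+j}\le C_jK^{j+1},\qquad j\ge0.
\]
We apply Proposition~\ref{prop:local} with $\Lambda=CK^{2p+3}$. This is allowed for small $\eps$, because $h\Lambda^2\lesssim\eps^{1/p}$ by \eqref{eq:mesh} and \eqref{eq:K}. Since $K\le\eps^{-\kappa/2}$, we can fix $j$ such that $\eps^{\kappa j}K^{j+1}\le\eps^4$. Recalling that $\Dt\ge\eps^3$, we get
\[
\|v_{n+1}-S_\eps^\Dt u_n\|_s\lesssim h^{p+1}\eps^{-\kappa/2}+\eps^4\le\omega\Dt,
\]
which is \eqref{eq:defect}. Next, Lemmas~\ref{lem:Hs} and \ref{lem:filter} give
\[
\H_s(S_\eps^\Dt u_n)=\H_s(u_n)\le\H_s(v_n)+C\eps\Dt.
\]
The norm in the second point of Lemma~\ref{lem:Hs} is dominated by $\|\cdot\|_s$. By the first two points of that lemma and \eqref{eq:defect},
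\[
\H_s(v_{n+1})\le\H_s(v_n)+C\omega\Dt,
\]
with $C$ independent of $n$. The same holds at all earlier indices. Hence $\H_s(v_{n+1})\le M+C(T+1)\omega\le M+1$ for small $\eps$, and the induction is complete.
\end{proof}

\subsection{Conclusion}

Define a broken solution by $v(t)=S_\eps^{t-t_n}u_n$ for $t_n\le t<t_{n+1}$. Its energy is bounded, by \eqref{eq:ind} and Lemmas~\ref{lem:Hs} and \ref{lem:filter}. The energy of $u(t)=S_\eps^tu_{\rm in}$ is bounded by Assumption~\ref{hyp:data}. Lemma~\ref{lem:filter} and \eqref{eq:defect} yield $\|u_0-u_{\rm in}\|_{L^2}\lesssim\eps$ and, for $t_{n+1}\le T$,
\[
\|u_{n+1}-S_\eps^\Dt u_n\|_{L^2}\lesssim\eps^5+\omega\Dt\lesssim\omega\Dt.
\]
There are at most $T/\Dt$ jumps, so $\delta\lesssim\omega$. Theorem~\ref{theo:stab} gives $D_\eps(u_n,u(t_n))\lesssim\omega^\theta$, which proves Theorem~\ref{theo:main}.\qed

\begin{remark}[The scheme without filter]\label{rem:nofilter}
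The filter serves only to propagate \eqref{eq:ind}. Take $u_0=\Pi u_{\rm in}$ and $u_{n+1}=Z_\eps^\Dt u_n$ instead, and suppose that $\H_\sigma(u_n)\lesssim1$ for $t_n\le T$; this can be monitored during the computation. Then $\|u_n\|_\sigma\lesssim\eps^{-1/(\sigma+2)}$. If $\sigma$ is large enough in terms of $p$ and $\kappa$, Proposition~\ref{prop:local}, with the smallest admissible $s$ and with $j=\sigma-s$, bounds each local error by $C\omega\Dt$. The conclusion of Theorem~\ref{theo:main} then holds for this scheme too.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:force}}

Fix $\eps$ and $t\in(0,T]$, and let $\tau_j=jt/n$. Consider the broken solution which restarts from $v(\tau_j)$ at each time $\tau_j$, $0\le j\le n$. Its energy is at most $E$, and it equals $v(t)$ at time $t$. For fixed $\eps$, the energy controls the $L^\infty$ norm. The usual $L^2$ estimate thus gives
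\[
\|v(\tau_{j+1})-S_\eps^{t/n}v(\tau_j)\|_{L^2}\le e^{C(\eps,E)t/n}\|g\|_{L^1(\tau_j,\tau_{j+1};L^2)}.
\]
We apply Theorem~\ref{theo:stab}, and let $n\to\infty$.\qed

\end{document}
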